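\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\capa}{\mathtt{cap}_{\eta}}
\newcommand{\Capc}{\mathtt{Cap}}
\newcommand{\tree}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\ball}{\mathbb B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\centerline{\large\bf Almost sure envelopes for the capacity of the range}
\centerline{\large\bf of branching random walks in low dimensions}

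\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} Let $R_n\subset\Z^d$ be the range of the first $n$ trees of a branching random walk indexed by a critical Galton--Watson forest. For $d\in\{3,4,5\}$, Bai and Hu proved that the capacity of $R_n$ is $n^{\frac{d-2}2+o(1)}$ almost surely. We determine both of its envelopes. The lower one is a Chung-type law of the iterated logarithm, whose constant we identify. The upper one is given by an integral test. For $d=4,5$ the steps only need to be centred with finite variance. For $d=3$ a condition slightly weaker than a third moment suffices, and its order is sharp. We also prove the two laws of the iterated logarithm for the first $n$ vertices of the forest.
\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper describes the almost sure fluctuations of the capacity of the range of a critical branching random walk in dimension $d\in\{3,4,5\}$.

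Given a probability measure $\eta$ on $\Z^d$, write $\mathsf P^\eta_x$ for the law of the random walk $(S_i)$ with steps of law $\eta$ and $S_0=x$. For a finite set $A\subset\Z^d$, put
\[
\capa A:=\sum_{x\in A}\mathsf P^\eta_x(S_i\notin A\text{ for all }i\ge1).
\]

We use the model of Bai and Hu \cite{BH1}. Take a half-line of vertices $w_0,w_1,\dots$, the spine, and make the $w_j$ the roots of independent Galton--Watson trees $\tree_j$ with offspring law $\mu$. This produces an infinite tree $\tree^{IGW}$ rooted at $w_0$. Its edges carry independent steps, distributed as a $\Z^d$-valued variable $X$ of law $\theta$. Let $V_u$ be the sum of the steps between $w_0$ and $u$, and let
\[
R_n:=\{V_u: u\in\tree_0\cup\dots\cup\tree_{n-1}\}.
\]
Throughout the paper we assume that
\begin{equation}\label{assumption}
\left.\begin{array}{l}
\mu\text{ has mean $1$ and variance }\sigma^2\in(0,\infty),\\
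\theta\text{ and }\eta\text{ are irreducible and centred, with finite second moments.}
\end{array}\right\}
\end{equation}

Let $\Gamma_\theta,\Gamma_\eta$ be the covariance matrices, and let $L:=\frac12\nabla\cdot\Gamma_\theta\nabla$. For an open set $D\subset\R^d$, let $u_D$ be the maximal nonnegative solution of $Lu=\frac{\sigma^2}2u^2$ in $D$. For such $D$ and for compact $F\subset\R^d$, define
\begin{align*}
\Lambda(D)&:=\inf\Big\{\int\big(\tfrac12\nabla\phi\cdot\Gamma_\theta\nabla\phi+u_D\phi^2\big):\ \phi\in C_c^\infty(D),\ \int\phi^2=1\Big\},\\
\Capc(F)&:=\inf\Big\{\int\tfrac12\nabla f\cdot\Gamma_\eta\nabla f:\ f\in C_c^\infty(\R^d),\ f\ge1\text{ on }F\Big\}.
\end{align*}
Denote by $\mathscr D$ the family of nonempty bounded open sets with smooth boundary, and set
\begin{equation}\label{kappa}
\kappa:=\inf_{D\in\mathscr D}\Lambda(D)^{\frac{d-2}2}\,\Capc(\overline D).
\end{equation}
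The product is invariant under translations and dilations of $D$. The Faber--Krahn and isocapacitary inequalities give $\Lambda(D)\ge c|D|^{-2/d}$ and $\Capc(\overline D)\ge c|D|^{(d-2)/d}$, so $0<\kappa<\infty$.

\begin{theorem}\label{thm:main}
Let $d\in\{3,4,5\}$ and assume \eqref{assumption}. If $d=3$, assume also that
\begin{equation}\label{third}
\E\big[(|X|\wedge r)^3\big]=o\Big(\frac{\log r}{\log\log r}\Big),\qquad r\to\infty.
\end{equation}
\begin{itemize}
\item[\rm(i)] Almost surely,
\[
\liminf_{n\to\infty}\Big(\frac{\log\log n}{n}\Big)^{\frac{d-2}2}\capa R_n=\kappa .
\]
\item[\rm(ii)] For every positive nondecreasing function $f$, almost surely,
\[
\limsup_{n\to\infty}\frac{\capa R_n}{(nf(n))^{\frac{d-2}2}}=
\begin{cases}0&\text{if }\sum_n\frac1{nf(n)}<\infty,\\[2pt]
\infty&\text{if }\sum_n\frac1{nf(n)}=\infty.\end{cases}
\]
\item[\rm(iii)] If $\Gamma_\theta=a\Gamma_\eta$ for some $a>0$, then the ellipsoid $\{x:x\cdot\Gamma_\eta^{-1}x<1\}$ attains the infimum in \eqref{kappa}, and
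\[
\kappa=\frac{(d-2)\pi^{d/2}\sqrt{\det\Gamma_\eta}}{\mathbf\Gamma(d/2)}\Big(\frac{a\lambda_{d,\sigma}}2\Big)^{\frac{d-2}2}.
\]
Here $\mathbf\Gamma$ is Euler's function, $\lambda_{d,\sigma}$ is the bottom of the Dirichlet spectrum of $-\Delta+2\sigma^{-2}U$ in the unit ball, and $U$ is the maximal solution of $\Delta U=U^2$ in that ball.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{third} holds as soon as $\E|X|^3<\infty$. It enters only through Lemma \ref{lm:scales}. Neither $\theta$ nor $\eta$ has to be symmetric or aperiodic. $\hfill\Box$
\end{remark}

The next result shows that $o$ cannot be replaced by $O$ in \eqref{third}. It also shows that a moment of order less than $3$ does not even determine the exponent.

\begin{proposition}\label{pp:sharp}
Let $d=3$, and let $\mu,\eta$ be as in \eqref{assumption}.
\begin{itemize}
\item[\rm(i)] There is a symmetric irreducible $\theta$ with $\E[(|X|\wedge r)^3]=O(\log r/\log\log r)$ for which the lower limit in Theorem \ref{thm:main}(i) is almost surely strictly larger than $\kappa$.
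\item[\rm(ii)] If $2<q<3$ and $\theta(x)$ is proportional to $(1+|x|)^{-3-q}$, then almost surely $\capa R_n\ge n^{\frac2{1+q}-o(1)}$.
\end{itemize}
\end{proposition}

One can also count vertices instead of trees. List the vertices of $\tree_0$ in depth-first order, then those of $\tree_1$, and so on. Call this sequence $(u_i)_{i\ge0}$, and put $R[0,n]:=\{V_{u_0},\dots,V_{u_n}\}$. Let
\[
\varphi_3(n):=\frac{n^{1/4}(\log\log n)^{3/4}}{\log\log\log n},\qquad
\varphi_d(n):=n^{\frac{d-2}4}(\log\log n)^{\frac{6-d}4}\quad(d=4,5).
\]

\begin{theorem}\label{thm:vertex}
Under the assumptions of Theorem \ref{thm:main}, there is a constant $\kappa_1\in(0,\infty)$ such that
\[
\liminf_{n\to\infty}\Big(\frac{\log\log n}n\Big)^{\frac{d-2}4}\capa R[0,n]=\kappa_1\qquad\text{a.s.}
\]
If $\E|X|^q<\infty$ for some $q>4$, there is a constant $\kappa_2\in(0,\infty)$ such that
\[
\limsup_{n\to\infty}\frac{\capa R[0,n]}{\varphi_d(n)}=\kappa_2\qquad\text{a.s.}
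\]
\end{theorem}

We do not identify $\kappa_1$ and $\kappa_2$, nor the optimal shape in \eqref{kappa} when the two covariance matrices are not proportional.

Let us compare these statements with earlier work. First, Bai and Hu \cite{BH1} proved that $\capa R_n=n^{\frac{d-2}2+o(1)}$ and $\capa R[0,n]=n^{\frac{d-2}4+o(1)}$ almost surely. They took $\theta$ symmetric with an exponential moment, and $\eta$ aperiodic with $d+1$ moments. Theorems \ref{thm:main} and \ref{thm:vertex} resolve both $o(1)$ terms, under weaker assumptions.

Second, there are results in law for a tree conditioned to have $n$ vertices. Bai and Wan \cite{BW} treated $d\ge6$. For $d\in\{3,4,5\}$ and symmetric $\theta$ with more than four moments, Bai and Hu \cite{BH2} showed that the rescaled capacity converges in law to that of the support of the integrated super-Brownian excursion (ISE). This concerns typical values, whereas the envelopes are governed by rare events. We do not use it.

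Finally, Dembo and Okada \cite{DO} proved laws of the iterated logarithm for the capacity of the range of simple random walk. Their lower limit in $\Z^3$ comes from confinement in a ball and is the closest precedent of Theorem \ref{thm:main}(i). Their constant $\sqrt6\pi^2/9$ is what the formula in (iii) gives for simple random walk if $U$, which accounts for the trees, is replaced by $0$.

Section \ref{s:reduction} derives parts (i) and (ii) of Theorem \ref{thm:main} from two deviation estimates, Propositions \ref{pp:small} and \ref{pp:large}. Section \ref{s:snake} studies the continuous model and proves part (iii). Section \ref{s:forest} contains the discrete estimates, including Proposition \ref{pp:large}. The two bounds of Proposition \ref{pp:small} are proved in Sections \ref{s:upper} and \ref{s:lower}. Section \ref{s:vertex} proves Theorem \ref{thm:vertex} and Proposition \ref{pp:sharp}.

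\medskip
{\bf Notation:} $\ball(x,s)$ is the open Euclidean ball and $|E|$ is the volume of a set $E$. For a measure $\nu$, we write $|\nu|$ for its mass, $\langle\nu,f\rangle:=\int f\,d\nu$ and $\hat\nu(\xi):=\int e^{i\xi\cdot x}\nu(dx)$. We put $\T:=[-\pi,\pi]^d$. A single $\mu$-Galton--Watson tree is denoted by $\tree$, and $W$ is the $\eta$-capacity of the range of the walk indexed by $\tree$. The positive constants $c,C$ may change from line to line.

\section{On small and large values of the capacity}\label{s:reduction}

Put $\lambda_*:=\kappa^{2/(d-2)}$. The effect of long steps at the spatial scale $r\ge2$ will be measured by $\omega(r)$, where
\[
m(r):=1+\E[(|X|\wedge r)^4],\qquad
\Phi(r):=\begin{cases}r,&d=3,\\ \log r,&d=4,\\ 1,&d=5,\end{cases}\qquad
\omega(r):=\frac{m(r)\Phi(r)}{r^2}.
\]
Since $\sum_{k\ge1}4^{-k}(x\wedge2^k)^4\le Cx^2$ for $x\ge0$, finite variance gives
\begin{equation}\label{summ}
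\sum_{k\ge1}4^{-k}m(2^k)<\infty .
\end{equation}
The following two propositions need only \eqref{assumption}. The first one is the core of the paper.

\begin{proposition}\label{pp:small}
Let $0<\lambda_1<\lambda_*<\lambda_2$. There is $\delta>0$ such that, for $r\ge1/\delta$ and $n\ge r^2/\delta$,
\begin{align}
\PP(\capa R_n\le r^{d-2})&\le e^{-\lambda_1n/r^2},\label{smallup}\\
\PP(\capa R_n\le r^{d-2})&\ge e^{-\lambda_2n/r^2}\qquad\text{if moreover }\ \omega(r)\,n/r^2\le\delta.\label{smalllow}
\end{align}
\end{proposition}

\begin{proposition}\label{pp:large}
There are $c,C>0$ such that, for all $r\ge2$ and $n\ge1$,
\[
\PP(W\ge cr^{d-2})\ge cr^{-2},\qquad
\PP(\capa R_n>Cr^{d-2})\le Cnr^{-2}(1+\omega(r)).
\]
\end{proposition}

Under our assumptions $\omega$ may be unbounded. It is nevertheless small at enough scales.

\begin{lemma}\label{lm:scales}
Let $s_K:=\sum_{k=1}^K\omega(2^k)$. Under the assumptions of Theorem \ref{thm:main}, $s_K=O(K)$ and $\liminf_{K\to\infty} s_K\frac{\log K}K=0$.
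\end{lemma}

\begin{proof}
For $d=3$, the bound $\sum_{k\le K}2^{-k}(x\wedge2^k)^4\le C(x\wedge2^K)^3$ and \eqref{third} give $s_K=o(K/\log K)$. For $d=4,5$, \eqref{summ} gives $\sum_k\omega(2^k)/k<\infty$. Hence $s_K=O(K)$ and $\sum_Ks_K/K^2<\infty$. The second claim follows because $\sum_K1/(K\log K)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii), admitting Proposition \ref{pp:large}]
Suppose that the series diverges, and fix $K$. The capacities of the ranges of the individual trees are independent copies of $W$. By the second Borel--Cantelli lemma, the $n$-th one exceeds $c(Knf(n))^{(d-2)/2}$ infinitely often. As $K$ is arbitrary, the upper limit is infinite.

Suppose that the series converges. For large $k$, let $n_k:=\max\{n:nf(n)\le4^k\}$. Distinguishing whether $n_k\ge2^k$ or not, we see that
\[
n_k4^{-k}\le q_k:=1/f(2^k)+2^{-k}.
\]
The sequence $(q_k)$ is nonincreasing and summable. Since $s_K=O(K)$, summation by parts gives $\sum_kq_k(1+\omega(2^k))<\infty$. So almost surely $\capa R_{n_k}\le C2^{k(d-2)}$ for all large $k$. Given $n$, choose $k$ with $4^{k-1}<nf(n)\le4^k$. Then $n\le n_k$, so the upper limit is at most $2^{d-2}C$. This constant does not depend on $f$, and we conclude by replacing $f$ with $\varepsilon f$.
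\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i), admitting both propositions]
Let $0<\lambda_0<\lambda_1<\lambda_*$ and $a>1$. Apply \eqref{smallup} with $n=\lfloor a^k\rfloor$ and $r^2=\lambda_0n/\log\log n$. The probabilities are $O(k^{-\lambda_1/\lambda_0})$, hence summable. By monotonicity in $n$, the lower limit is at least $(\lambda_0/a)^{(d-2)/2}$. It is therefore at least $\kappa$.

Now let $\lambda_*<\lambda_2<\lambda_3$, and let $\delta$ be as in Proposition \ref{pp:small}. By Lemma \ref{lm:scales} there are integers $K_i$, with $K_{i+1}>4K_i$, such that at least $K_i/4$ of the integers $k\in[K_i/2,K_i]$ satisfy $\omega(2^k)\log k\le\delta\lambda_3$. Among these, select at least $cK_i/(\log K_i)^2$ which are at distance at least $(\log K_i)^2$ from one another. Enumerate all selected integers as $k_1<k_2<\cdots$. Taking $K_1$ large, we have
\[
k_j-k_{j-1}\ge(\log k_j)^2,\qquad\sum_jk_j^{-\lambda_2/\lambda_3}=\infty .
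\]
Put $r_j:=2^{k_j}$ and $n_j:=\lfloor r_j^2(\log k_j)/\lambda_3\rfloor$, so that $r_j^2\sim\lambda_3n_j/\log\log n_j$. Let $R'_j$ be the range of the trees with indices in $[n_{j-1},n_j)$. The variables $\capa R_j'$ are independent, and \eqref{smalllow} gives
\[
\PP(\capa R'_j\le r_j^{d-2})\ge\PP(\capa R_{n_j}\le r_j^{d-2})\ge k_j^{-\lambda_2/\lambda_3}.
\]
Thus $\capa R_j'\le r_j^{d-2}$ infinitely often. By part (ii), for all large $j$,
\[
(\capa R_{n_{j-1}})^{\frac2{d-2}}\le n_{j-1}(\log n_{j-1})^2\le C4^{k_{j-1}}k_{j-1}^3=o(r_j^2).
\]
By subadditivity of the capacity, the lower limit is at most $\lambda_3^{(d-2)/2}$. Let $\lambda_3\downarrow\lambda_*$.
\end{proof}

\section{On the Brownian snake}\label{s:snake}

We first recall the scaling limit. The classical estimates
\begin{equation}\label{GW}
\PP(\#\tree\ge N)\sim\sqrt{\frac2{\pi\sigma^2N}},\qquad\PP(\tree\text{ has height}>N)\le\frac CN
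\end{equation}
hold under \eqref{assumption}; see \cite{LG05} for background. Given $\#\tree=N$, the measure $N^{-1}\sum_{u\in\tree}\delta_{N^{-1/4}V_u}$ converges in law as $N\to\infty$ to a random probability measure $\mathcal I$ (Aldous \cite{Ald}, see also \cite{JM}). Two moments of $\theta$ suffice here, since only the positions of finitely many uniform vertices are involved. The ISE $\mathcal I$ is the image under $(2/\sigma)^{1/2}\Gamma_\theta^{1/2}$ of the occupation measure of the Brownian snake driven by a normalized excursion.

Pick $a>0$ according to the measure $da/(\sigma\sqrt{2\pi a^3})$, and let $\nu$ be $a$ times the image of $\mathcal I$ under $y\mapsto x+a^{1/4}y$. We write $\N_x$ for the resulting $\sigma$-finite measure. It is the excursion measure of the Brownian snake with spatial generator $L$ and branching mechanism $\frac{\sigma^2}2u^2$. The range of the snake is the compact set $\supp\nu$. We use two facts from \cite[Chapter V]{LG99} and \cite{LG95}.

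\begin{itemize}
\item[(S1)] If $D$ is open and $x\in D$, then $u_D(x)=\N_x(\supp\nu\not\subset D)<\infty$.
\item[(S2)] (Special Markov property.) If $D\in\mathscr D$ and $x\in D$, there is under $\N_x$ an exit measure $\mathcal Z^D$ on $\partial D$, which vanishes when $\supp\nu\subset D$. Given $\mathcal Z^D$, the excursions of the snake after leaving $D$ form a Poisson process of intensity $\int\mathcal Z^D(dy)\N_y$.
\end{itemize}

By (S1) and scaling, $u_{rD}(x)=r^{-2}u_D(x/r)$ and
\begin{equation}\label{KO}
u_D(x)\le C\dist(x,D^c)^{-2}.
\end{equation}
Every nonempty open set $O$ is an increasing union of sets $D_j\in\mathscr D$ with $\overline D_j\subset O$. Since $\supp\nu$ is compact, $u_{D_j}\downarrow u_O$, and hence $\Lambda(D_j)\downarrow\Lambda(O)$.

The mean measure of $\mathcal I$ is a mixture of nondegenerate Gaussian laws. So for Borel sets $E\subset\ball(0,1)$ we have $\PP(\mathcal I(E)>0)\ge\E[\mathcal I(E)]\ge c|E|$. Integrating over the masses $a\in[s^4,2s^4]$, we get for every Borel set $E$,
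\begin{equation}\label{charge}
\N_y(\nu(E)>0)\ge c\,s^{-2-d}\,|E\cap\ball(y,s)|,\qquad y\in\R^d,\ s>0.
\end{equation}
Let $D\in\mathscr D$ and $\rho(x):=\dist(x,D^c)$. Apply \eqref{charge} with $E=D^c$ and $s=2\rho(x)$, and combine \eqref{KO} with interior elliptic estimates. With constants depending on $D$, this gives
\begin{equation}\label{ubounds}
u_D\ge c\rho^{-2},\qquad|\nabla^ku_D|\le C\rho^{-2-k}\quad(0\le k\le3)\qquad\text{in }D.
\end{equation}

Let $B$ be a Brownian motion with generator $L$, started at $x$ under $\PP_x$ and at $0$ under $\PP$. Given $B$, let $(t_i,\nu^i)$ be a Poisson process of intensity $dt\,\N_{B_t}$. Put
\[
\nu_T:=\sum_{t_i\le T}\nu^i,\qquad\mathcal R_T:=B[0,T]\cup\bigcup_{t_i\le T}\supp\nu^i,\qquad
\nu_{n,r}:=r^{-4}\sum_{j<n}\sum_{u\in\tree_j}\delta_{V_u/r}.
\]
For fixed $T$ and the weak topology,
\begin{equation}\label{conv}
\nu_{\lfloor Tr^2\rfloor,r}\longrightarrow\nu_T\quad\text{in law as }r\to\infty .
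\end{equation}
Indeed, the spine converges by Donsker's theorem. By \eqref{GW} and the convergence to $\mathcal I$, the trees with more than $\varepsilon r^4$ vertices converge to the atoms with $|\nu^i|>\varepsilon$. The remaining trees, and the remaining atoms, have expected total mass $O(T\sqrt\varepsilon)$.

For open $O$, (S1) gives the Feynman--Kac formula
\[
\PP_x(\mathcal R_T\subset O)=\E_x\Big[e^{-\int_0^Tu_O(B_t)dt};\ B[0,T]\subset O\Big].
\]
The associated semigroup has norm at most $e^{-T\Lambda(O)}$ on $L^2(O)$. At time $1$ it is dominated by the heat kernel, which maps $L^2$ to $L^\infty$. Therefore
\begin{equation}\label{FKup}
\PP_x(\mathcal R_T\subset O)\le C|O|^{1/2}e^{-(T-1)\Lambda(O)},\qquad T\ge1 .
\end{equation}
Conversely, let $D\in\mathscr D$ and $\lambda>\Lambda(D)$. There are $\varepsilon>0$ and a connected $D'\in\mathscr D$, with $\overline{D'}\subset D$, such that the first Dirichlet eigenvalue of $-L+(1+2\varepsilon)u_D$ in $D'$ is less than $\lambda$. Let $F\subset D'$ be a closed ball, with interior $F^\circ$. By the eigenfunction expansion and positivity of the ground state, for $T_0$ large enough,
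\begin{equation}\label{FKlow}
\inf_{x\in F}\E_x\Big[e^{-(1+2\varepsilon)\int_0^{T_0}u_D(B_t)dt};\ B[0,T_0]\subset D',\ B_{T_0}\in F^\circ\Big]>e^{-\lambda T_0}.
\end{equation}

Let $p_s$ be the centred Gaussian density with covariance $s\Gamma_\eta$, and put $g_t:=\int_t^\infty p_s\,ds$ and $g:=g_0$. Every compact $F$ carries an equilibrium measure $e_F$, with $|e_F|=\Capc(F)$ and $g*e_F\le1$ (see \cite{PS}).

The next lemma is what allows us to use only the weak convergence \eqref{conv}, although the range itself need not converge. Its middle step is a probabilistic form of the principle that comparable blow-up solutions coincide, as in Marcus and V\'eron \cite{MV}.

\begin{lemma}\label{lm:potential}
There is a constant $C$ with the following property. If $e$ is a measure on $\R^d$ with $|e|\le1$, and $h:=g*e\le1$ everywhere, then
\[
\PP\big(\nu_T(\{h<1\})=0\big)\le Ce^{-\lambda_*T},\qquad T\ge2 .
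\]
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,\frac12]$. The set $O:=\{h>1-\varepsilon\}$ is open, since $h$ is lower semicontinuous. For compact $F\subset O$,
\[
(1-\varepsilon)\Capc(F)\le\langle e_F,h\rangle=\langle e,g*e_F\rangle\le1 .
\]
Hence $|O|\le C$, with $C$ independent of $e$ and $\varepsilon$. If $O\neq\emptyset$, exhaust it by sets $D_j\in\mathscr D$ as above. Then \eqref{kappa} gives $\Lambda(O)\ge\lambda_*(1-\varepsilon)^{2/(d-2)}$.

Put $v(y):=\N_y(\nu(\{h<1\})>0)$, and let $x\notin O$. By superharmonicity, the mean of $h$ over each ellipsoid $x+\Gamma_\eta^{1/2}\ball(0,s)$ is at most $1-\varepsilon$. So $\{h<1\}$ fills a fraction at least $\varepsilon$ of each of these ellipsoids. By \eqref{charge} with $s=2|y-x|$,
\begin{equation}\label{vlow}
v(y)\ge c\varepsilon|y-x|^{-2},\qquad x\notin O,\ y\ne x .
\end{equation}
Together with \eqref{KO}, this shows that $v\ge\alpha u_O$ in $O$ for some $\alpha\in(0,1)$.

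We claim that in fact $v\ge u_O$ in $O$. Let $y\in O$, take $j$ so large that $y\in D_j$, and write $\mathcal Z_j:=\mathcal Z^{D_j}$. By (S1) and (S2),
\[
u_O(y)=\N_y\big(1-e^{-\langle\mathcal Z_j,u_O\rangle}\big)\le\N_y(\mathcal Z_j\ne0)\le u_{D_j}(y).
\]
The right-hand side tends to $u_O(y)$, so $\N_y(e^{-\langle\mathcal Z_j,u_O\rangle};\mathcal Z_j\ne0)\to0$. By H\"older's inequality the same holds with $\alpha u_O$ in place of $u_O$. Using (S2) again,
\[
v(y)\ge\N_y\big(1-e^{-\langle\mathcal Z_j,v\rangle}\big)\ge\N_y\big(1-e^{-\alpha\langle\mathcal Z_j,u_O\rangle}\big)\longrightarrow u_O(y),
\]
which proves the claim.

The probability in the lemma equals $\E[\exp(-\int_0^Tv(B_t)dt)]$. By the law of the iterated logarithm, $\int_0^1|B_t|^{-2}dt=\infty$ almost surely. So by \eqref{vlow} and the strong Markov property, the paths which meet $O^c$ during $[0,T-1]$ contribute nothing. By the claim and \eqref{FKup}, the probability is at most
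\[
\PP(\mathcal R_{T-1}\subset O)\le C\exp\big(-(T-2)\lambda_*(1-\varepsilon)^{2/(d-2)}\big).
\]
Let $\varepsilon\to0$.
\end{proof}

Part (iii) of the main theorem is a Faber--Krahn inequality for $\Lambda$. We follow the classical route through rearrangement of path integrals.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The change of variables $x=\Gamma_\eta^{1/2}y$ turns $L$ into $\frac a2\Delta$. It turns $\Capc$ into $\sqrt{\det\Gamma_\eta}$ times the capacity associated with $\frac12\int|\nabla f|^2$. We work in these coordinates. Let $D\in\mathscr D$, and let $D^*$ be the centred ball of the same volume. Balls minimize capacity at given volume \cite[Chapter 11]{LL}, so it remains to show that $\Lambda(D^*)\le\Lambda(D)$.

The Brascamp--Lieb--Luttinger inequality \cite{BLL} states that, for nonnegative functions $f_j$ on $\R^d$ and real numbers $a_{jl}$, the integral $\int\prod_jf_j(\sum_la_{jl}x_l)\prod_l dx_l$ does not decrease when each $f_j$ is replaced by its symmetric decreasing rearrangement.

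Condition on the times $t_i$ and on the lifetime processes of the snakes. Then $\mathcal R_T$ is the range of a Brownian motion indexed by a fixed real tree. Take a finite set of points of this tree which contains the root and is closed under taking last common ancestors. When the root is distributed according to Lebesgue measure, the joint density of their positions is a product of isotropic Gaussian densities evaluated at differences of positions. So the measure of the event that all these positions lie in $\overline D$ does not decrease when $D$ is replaced by $D^*$. Letting the finite set increase to a dense set, we obtain
\[
\int\PP_x(\mathcal R_T\subset\overline D)\,dx\le\int\PP_x(\mathcal R_T\subset\overline{D^*})\,dx .
\]
For $\lambda>\Lambda(D)$, iterating \eqref{FKlow} bounds the left-hand side below by $ce^{-\lambda T}$. For $b>1$, \eqref{FKup} applied to $bD^*$ bounds the right-hand side above by $Ce^{-T\Lambda(D^*)/b^2}$. Hence $\Lambda(D^*)\le\Lambda(D)$.

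For the unit ball, $u_D=aU/\sigma^2$ and $\Lambda(D)=a\lambda_{d,\sigma}/2$. Its capacity for $\frac12\int|\nabla f|^2$ is $(d-2)\pi^{d/2}/\mathbf\Gamma(d/2)$. This gives the formula.
\end{proof}

\section{On the Galton--Watson forest}\label{s:forest}

\subsection{Capacity and energy}

The capacity $\capa$ is translation invariant, monotone and subadditive \cite[Chapter VI]{Sp}. Let $G_\eta$ be the Green function, and let $e_A$ be the measure on $A$ whose weights are the escape probabilities defining $\capa A$. By the last-exit decomposition, $G_\eta e_A\le1$, with equality on $A$.

Put $\psi(\xi):=\frac12\xi\cdot\Gamma_\eta\xi$. By \eqref{assumption}, $1-\hat\eta\sim\psi$ at $0$, and $c|\xi|^2\le\re(1-\hat\eta)\le|1-\hat\eta|\le C|\xi|^2$ on $\T$. For finitely supported $\nu,\nu'$, Fourier inversion gives
\begin{equation}\label{fourier}
\langle\nu,G_\eta\nu'\rangle=\int_\T\frac{\hat\nu\,\overline{\hat\nu'}}{1-\hat\eta}\frac{d\xi}{(2\pi)^d},\qquad
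\capa A=\int_\T|\hat e_A|^2\,\frac{\re(1-\hat\eta)}{|1-\hat\eta|^2}\frac{d\xi}{(2\pi)^d}.
\end{equation}

\begin{lemma}\label{lm:cap}
Let $\bar\eta(x):=\frac12(\eta(x)+\eta(-x))$.
\begin{itemize}
\item[\rm(i)] If $\eta'$ satisfies the same assumptions as $\eta$, then $\mathtt{cap}_{\eta'}\le C\,\capa$.
\item[\rm(ii)] $\mathtt{cap}_{\bar\eta}\le\capa$.
\item[\rm(iii)] For compact $F\subset\R^d$, $\limsup_{r\to\infty}r^{2-d}\capa(rF\cap\Z^d)\le\Capc(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e'_A$ be the analogue of $e_A$ for $\eta'$. By \eqref{fourier} and Cauchy--Schwarz,
\[
(\mathtt{cap}_{\eta'}A)^2=\langle e'_A,G_\eta e_A\rangle^2\le\capa A\int_\T\frac{|\hat e_A'|^2}{\re(1-\hat\eta)}\frac{d\xi}{(2\pi)^d}.
\]
The integral is at most $C\,\mathtt{cap}_{\eta'}A$, and it equals $\mathtt{cap}_{\eta'}A$ when $\eta'=\bar\eta$. This gives (i) and (ii).

For (iii), let $f\in C_c^\infty$ satisfy $f\ge1$ on $F$. Put $f_r(x):=f(x/r)$ for $x\in\Z^d$, and $A:=rF\cap\Z^d$. From $\capa A\le\langle e_A,f_r\rangle$, Parseval's identity and Cauchy--Schwarz, we get
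\[
r^{2-d}\capa A\le\int_{r\T}\big|r^{-d}\hat f_r(\xi/r)\big|^2\,\frac{r^2|1-\hat\eta(\xi/r)|^2}{\re(1-\hat\eta(\xi/r))}\frac{d\xi}{(2\pi)^d}.
\]
By Poisson summation, $r^{-d}\hat f_r(\xi/r)$ tends to $\hat f(\xi)$ and is $O((1+|\xi|)^{-d})$ on $r\T$. So the integral tends to $(2\pi)^{-d}\int|\hat f|^2\psi=\int\frac12\nabla f\cdot\Gamma_\eta\nabla f$.
\end{proof}

In particular, a ball of radius $r\ge1$ has capacity at most $Cr^{d-2}$.

Put $\psi_r(\xi):=r^2\re(1-\hat\eta(\xi/r))$ and $g^r_\infty:=0$. For $0\le t<\infty$, put
\[
g^r_t(x):=\int_{r\T}e^{-i\xi\cdot x}\,\frac{e^{-t\psi_r(\xi)}}{\psi_r(\xi)}\frac{d\xi}{(2\pi)^d},\qquad x\in\R^d .
\]
For $t>0$, dominated convergence shows that $g_t^r\to g_t$ uniformly as $r\to\infty$. If $rx\in\Z^d$, then $r^{2-d}g_t^r(x)$ is the mean time spent at $rx$ after time $tr^2$ by the continuous-time $\bar\eta$-walk. Thus $0\le g^r_t\le g_0^r$ on $r^{-1}\Z^d$. For a finitely supported signed measure $\nu$ on $r^{-1}\Z^d$ and $0<t\le\infty$, define
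\[
I_{r,t}(\nu):=\langle\nu,(g_0^r-g_t^r)*\nu\rangle=\int_{r\T}|\hat\nu|^2\,\frac{1-e^{-t\psi_r}}{\psi_r}\frac{d\xi}{(2\pi)^d}.
\]
Finally, let $e_A^r:=r^{2-d}\sum_xe_A(x)\delta_{x/r}$.

\begin{lemma}\label{lm:increment}
Suppose that $\eta$ is symmetric. If $A\subset A'$ are finite and $\nu$ is carried by $A'/r$, then
\[
\langle\nu,1-g_t^r*e_A^r\rangle\le\sqrt{I_{r,\infty}(\nu)\,r^{2-d}(\capa A'-\capa A)}+\sqrt{I_{r,t}(\nu)\,r^{2-d}\capa A}.
\]
\end{lemma}

\begin{proof}
On $A'/r$ we have $1-g_t^r*e_A^r=g_0^r*(e^r_{A'}-e^r_A)+(g_0^r-g_t^r)*e_A^r$. Integrate against $\nu$ and apply Cauchy--Schwarz to each term. Since $\langle e_A,G_\eta e_{A'}\rangle=\capa A$, we have
\[
I_{r,\infty}(e^r_{A'}-e^r_A)=r^{2-d}(\capa A'-\capa A).
\]
Also $I_{r,t}(e_A^r)\le I_{r,\infty}(e_A^r)=r^{2-d}\capa A$.
\end{proof}

The next lemma uses the pair-counting method of \cite{BH1}. It is where $d\le5$ is essential.

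\begin{lemma}\label{lm:energy}
Let $K\ge1$. For all $r\ge1$, $n\le Kr^2$, $0<t\le\infty$ and $y>0$,
\[
\PP\big(I_{r,t}(\nu_{n,r})>y\big)\le\frac n{r^2}\Big(\frac CK+\frac{C_K(1\wedge t)^{1/4}}y\Big),
\]
where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Keep only the generations up to $Kr^2$ of each tree, and let $\nu'$ be the corresponding part of $\nu_{n,r}$. By \eqref{GW}, $\PP(\nu'\ne\nu_{n,r})\le Cn/(Kr^2)$.

The mean number of ordered pairs of retained vertices at graph distance $k$ is at most $CnKr^2(k+1)$, and it is zero for $k>3Kr^2$. Indeed, for a pair within one tree, we choose the tree, the generation of the last common ancestor, and the lengths of the two branches. Each choice contributes at most $1\vee\sigma^2$ in mean. For a pair in different trees, we choose the first tree and the two generations. This leaves at most two possibilities for the second tree, each contributing at most $1$.

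The function $|\hat\theta|$ equals $1$ at finitely many points of $\T$, and it decreases quadratically near each of them. So $\int_\T|\hat\theta|^k\le C(k+1)^{-d/2}$. With $s=s(k):=(k+1)/r^2$, it follows that
\[
\int_{r\T}|\hat\theta(\xi/r)|^k\,\frac{1-e^{-t\psi_r}}{\psi_r}\,d\xi\le C(t\wedge s)\,s^{-d/2}.
\]
To get the bound with $t$, bound the fraction by $t$. To get the bound with $s$, bound it by $C|\xi|^{-2}$ and split the integral at $|\xi|=s^{-1/2}$.

Given the tree, $|\E e^{i\xi\cdot(V_u-V_v)/r}|=|\hat\theta(\xi/r)|^k$ for $u,v$ at distance $k$. Also $t\wedge s\le C_K(1\wedge t)^{1/4}s^{3/4}$ for $s\le4K$. Hence
\[
\E[I_{r,t}(\nu')]\le C_K\frac n{r^2}(1\wedge t)^{1/4}\cdot\frac1{r^2}\sum_{k\le3Kr^2}s(k)^{\frac74-\frac d2}.
\]
The last factor is bounded in $r$ because $\frac74-\frac d2>-1$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Exit lines}

Consider the walk indexed by $\tree$, started at $x$ under $\PP_x$. For $A\subset\R^d$, the \emph{exit line} of $A$ is the set of vertices whose position is outside $A$ and whose strict ancestors all lie in $A$. Let $Z_A$ be its cardinality. Given the walk stopped on this line, the subtrees rooted on the line are independent branching random walks.

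When the steps have heavy tails, forbidding all exits is too costly. We penalize each exit slightly instead. The proof below uses a Keller--Osserman barrier \cite{Ke,Os} for the nonlinear convolution equation of the walk; this type of equation is also the starting point of \cite{LS}.

\begin{lemma}\label{lm:exit}
Let $D\in\mathscr D$ and $\varepsilon>0$. There is $b\in(0,1)$ such that, for all $r\ge2$ and $x\in rD\cap\Z^d$,
\[
1-\E_x\Big[\Big(1-\frac b{m(r)}\Big)^{Z_{rD}}\Big]\le(1+\varepsilon)\,r^{-2}u_D(x/r).
\]
\end{lemma}

\begin{proof}
Put $\beta:=b/m(r)$, and let $z(x)$ be the left-hand side, for any $x\in\Z^d$. The function $\chi(s):=1-\sum_k\mu(k)(1-s)^k$ is increasing on $[0,1]$ and satisfies $\chi(s)\le s$. As $s\to0$, $\chi(s)=s-(\frac{\sigma^2}2+o(1))s^2$.

Let $z_j$ be defined like $z$, counting only the exits up to generation $j$. Then $z_j\uparrow z$, and $z_j=\beta$ outside $rD$. In $rD$ we have $z_0=0$ and $z_{j+1}(x)=\chi(\E z_j(x+X))$.

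Put $H:=(1+\varepsilon)u_{rD}$. Let $\bar z:=H\wedge\beta$ in $rD$ and $\bar z:=\beta$ outside. By induction on $j$, it is enough to prove that
\[
\chi\big(\E\bar z(x+X)\big)\le\bar z(x),\qquad x\in rD\cap\Z^d .
\]
This is clear if $\bar z(x)=\beta$. Suppose that $H(x)<\beta$, and put $\rho:=\dist(x,(rD)^c)$. The bounds \eqref{ubounds} are scale invariant, so $\rho^{-2}\le CH(x)\le Cb$. Since $\rho\le Cr$, Markov's inequality gives $\beta\,\PP(|X|>\rho/2)\le Cb\rho^{-4}$. On $\{|X|\le\rho/2\}$, bound $\bar z$ by $H$ and use Taylor's formula. With $\E X=0$ and \eqref{ubounds}, we obtain
\[
\E\bar z(x+X)\le H(x)+LH(x)+C\rho^{-4}\Big(b+\E\Big[|X|^2\Big(1\wedge\frac{|X|}\rho\Big)\Big]\Big).
\]
As $b\to0$, the last term is $o(1)H(x)^2$, uniformly in $r$ and in such $x$. Moreover $LH=\frac{\sigma^2}{2(1+\varepsilon)}H^2$. Therefore
\[
\chi\big(\E\bar z(x+X)\big)\le H(x)+\Big(\frac{\sigma^2}{2(1+\varepsilon)}-\frac{\sigma^2}2+o(1)\Big)H(x)^2,
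\]
which is at most $H(x)$ when $b$ is small.
\end{proof}

Write $Z_r:=Z_{\ball(0,r)}$, for the walk started at $0$. Since $1-(1-b/m)^Z\ge(1-e^{-b})(1\wedge Z/m)$, the lemma gives
\begin{equation}\label{exitball}
\E\Big[1\wedge\frac{Z_r}{m(r)}\Big]\le Cr^{-2},\qquad r\ge2 .
\end{equation}
This allows us to cover the range by a subcritical branching family of balls.

\begin{lemma}\label{lm:cover}
There is $C_0$ such that $\E[1\wedge r^{2-d}W]\le C_0\Phi(r)r^{-2}$ for all $r\ge2$.
\end{lemma}

\begin{proof}
Fix $k_0\ge1$. Let $\varrho$ be the smallest radius $2^k$, $k\ge k_0$, such that $Z_{2^k}\le m(2^k)$. It is finite because $\tree$ is finite. By \eqref{exitball} and \eqref{summ}, we can choose $k_0$ so that
\[
\E Z_\varrho\le\sum_{k\ge k_0}\E[Z_{2^k}\wedge m(2^k)]\le C\sum_{k\ge k_0}4^{-k}m(2^k)\le\frac12 .
\]
By \eqref{exitball} again, $\PP(\varrho>s)\le Cs^{-2}$.

The range is covered by $\ball(0,\varrho)$ and the ranges of the $Z_\varrho$ subtrees rooted on its exit line. The event $\{\varrho=2^k\}$ depends only on the walk stopped on the exit line of $\ball(0,2^k)$. So subadditivity and the branching property give
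\[
\E[1\wedge r^{2-d}W]\le C\,\E[1\wedge(\varrho/r)^{d-2}]+\tfrac12\E[1\wedge r^{2-d}W].
\]
Finally, $\E[1\wedge(\varrho/r)^{d-2}]\le Cr^{2-d}(1+\int_1^rs^{d-5}ds)\le C\Phi(r)r^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:large}]
By \eqref{GW}, $\PP(|\nu_{1,r}|\ge1)\ge2cr^{-2}$ for some $c>0$. Choose $K$ and then $y$ large in Lemma \ref{lm:energy}, so that $\PP(I_{r,\infty}(\nu_{1,r})>y)\le cr^{-2}$. Lemma \ref{lm:increment}, applied to $\bar\eta$ with $A=\emptyset$, and Lemma \ref{lm:cap}(ii) give $W\ge r^{d-2}|\nu_{1,r}|^2/I_{r,\infty}(\nu_{1,r})$. The first estimate follows.

For the second, let $Y_j$ be the sum of the capacities of the ranges of the subtrees of $\tree_j$ rooted on the exit line of $\ball(V_{w_j},r)$. By Lemma \ref{lm:cover} and \eqref{exitball},
\[
\E[1\wedge r^{2-d}Y_j]\le\E\Big[1\wedge C_0\,\omega(r)\frac{Z_r}{m(r)}\Big]\le Cr^{-2}(1+\omega(r)).
\]
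Hence $\PP(\sum_{j<n}Y_j>r^{d-2})\le Cnr^{-2}(1+\omega(r))$. By Kolmogorov's inequality, the spine leaves $\ball(0,r)$ before time $n$ with probability at most $Cnr^{-2}$. Outside these two events, $\capa R_n\le\capa(\ball(0,2r)\cap\Z^d)+r^{d-2}$.
\end{proof}

\section{Proof of the upper bound in Proposition \ref{pp:small}}\label{s:upper}

The laws $\eta$ and $\bar\eta$ have the same covariance, hence the same $\lambda_*$. By Lemma \ref{lm:cap}(ii), we may assume in this section that $\eta$ is symmetric.

We reveal the forest in blocks. If the final capacity is small, only boundedly many blocks can increase it appreciably. The following lemma bounds the probability of each of the other blocks, whatever the past.

\begin{lemma}\label{lm:block}
Let $0<\lambda<\lambda_*$. There are $T,\gamma,r_0>0$ such that, for all $r\ge r_0$ and all finite $A\subset\Z^d$ with $\capa A\le r^{d-2}$,
\[
\PP\big(\capa(A\cup R_{\lfloor Tr^2\rfloor})-\capa A\le\gamma r^{d-2}\big)\le e^{-\lambda T}.
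\]
\end{lemma}

\begin{proof}
Choose $T\ge2$ so that the bound of Lemma \ref{lm:potential} is strictly less than $e^{-\lambda T}$. Suppose that no $\gamma,r_0$ work for this $T$. Then there are $r_k\to\infty$, $\gamma_k\to0$ and sets $A_k$ for which the corresponding events $E_k$ have probability greater than $e^{-\lambda T}$.

The measures $e_k:=e^{r_k}_{A_k}$ have mass at most $1$. Along a subsequence, they converge vaguely to a measure $e$ with $|e|\le1$. Fix $t>0$. The function $g_t$ is continuous and vanishes at infinity, and $g_t^{r_k}\to g_t$ uniformly. Hence $g_t^{r_k}*e_k\to g_t*e$ boundedly and locally uniformly. Since $g_t^{r_k}*e_k\le1$ on $r_k^{-1}\Z^d$, we get $g_t*e\le1$. Letting $t\downarrow0$ shows that $h:=g*e\le1$.

Put $\nu^{(k)}:=\nu_{\lfloor Tr_k^2\rfloor,r_k}$. By Lemma \ref{lm:increment}, for all $t,y>0$,
\begin{align*}
\PP(E_k)\le{}&\PP\big(\langle\nu^{(k)},1-g_t^{r_k}*e_k\rangle\le2y\big)\\
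&+\PP\big(\gamma_kI_{r_k,\infty}(\nu^{(k)})>y^2\big)+\PP\big(I_{r_k,t}(\nu^{(k)})>y^2\big).
\end{align*}
Apply \eqref{conv} to the first term and Lemma \ref{lm:energy} to the other two. As $g_t*e\le h$, we obtain for every $K\ge T$,
\[
\limsup_{k\to\infty}\PP(E_k)\le\PP\big(\langle\nu_T,1-h\rangle\le2y\big)+\frac{2CT}K+\frac{C_KTt^{1/4}}{y^2}.
\]
Let $t\to0$, then $K\to\infty$, then $y\to0$. This gives $e^{-\lambda T}\le\PP(\nu_T(\{h<1\})=0)$, which contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of \eqref{smallup}]
Apply Lemma \ref{lm:block} with $\lambda\in(\lambda_1,\lambda_*)$. Put $\ell:=\lfloor Tr^2\rfloor$, $N:=\lfloor n/\ell\rfloor$ and $M:=\lceil1/\gamma\rceil$. With $R_0:=\emptyset$, consider the events
\[
F_j:=\big\{\capa R_{j\ell}\le r^{d-2},\ \ \capa R_{(j+1)\ell}-\capa R_{j\ell}\le\gamma r^{d-2}\big\}.
\]
Condition on the first $j\ell$ trees with their positions, and on $V_{w_{j\ell}}$. The lemma, applied to $A=R_{j\ell}-V_{w_{j\ell}}$, shows that $F_j$ has conditional probability at most $e^{-\lambda T}$. If $\capa R_n\le r^{d-2}$, then at most $M$ of the events $F_0,\dots,F_{N-1}$ fail. So for $N\ge M$,
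\[
\PP(\capa R_n\le r^{d-2})\le N^Me^{-\lambda T(N-M)}.
\]
This is at most $e^{-\lambda_1n/r^2}$ when $r$ and $n/r^2$ are large.
\end{proof}

\section{Proof of the lower bound in Proposition \ref{pp:small}}\label{s:lower}

Let $\lambda\in(\lambda_*,\lambda_2)$. By \eqref{kappa} and scaling, there is $D\in\mathscr D$ with $\Lambda(D)<\lambda$ and $\gamma:=\frac12(1-\Capc(\overline D))>0$. Take $\varepsilon,D',F,T_0$ as in \eqref{FKlow}. After a translation we may assume that $0\in F$. Let $b$ be given by Lemma \ref{lm:exit} for $D$ and $\varepsilon$.

Consider the exit lines of $rD$ in the trees $\tree_0,\dots,\tree_{n-1}$. Let $Z$ be their total cardinality, and let $Y$ be the sum of the capacities of the ranges of the subtrees rooted on them. By Lemma \ref{lm:cap}(iii), for large $r$,
\begin{equation}\label{split}
\capa R_n\le(1-\gamma)r^{d-2}+Y .
\end{equation}

Put $a:=b/(C_0\omega(r))$. The condition in \eqref{smalllow} gives $a\ge bn/(C_0\delta r^2)$. So for $\delta$ small we have $a\ge1$ and $a\gamma\ge\lambda_2n/r^2$. By Lemma \ref{lm:cover},
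\[
1-\E\big[e^{-ar^{2-d}W}\big]\le a\,\E[1\wedge r^{2-d}W]\le\frac b{m(r)}.
\]
Use the branching property, then condition on the spine and apply Lemma \ref{lm:exit} to each tree. Since $u_D$ is bounded on $D'$, we get for large $r$,
\begin{align*}
\E\big[e^{-ar^{2-d}Y}\big]&\ge\E\Big[\Big(1-\frac b{m(r)}\Big)^Z\Big]\\
&\ge\E\Big[\exp\Big(-\frac{1+2\varepsilon}{r^2}\sum_{j<n}u_D(V_{w_j}/r)\Big);\ V_{w_j}\in rD'\text{ for all }j<n\Big].
\end{align*}
The functional in \eqref{FKlow} is bounded and lower semicontinuous on path space, and $F$ is compact. By Donsker's theorem, its discrete analogue over $\lceil T_0r^2\rceil$ steps has expectation at least $e^{-\lambda T_0}$, for all large $r$ and all starting points in $rF\cap\Z^d$. The Markov property now gives
\[
\E\big[e^{-ar^{2-d}Y}\big]\ge e^{-\lambda(T_0+n/r^2)}.
\]
Consequently
\[
\PP(Y\le\gamma r^{d-2})\ge\E\big[e^{-ar^{2-d}Y}\big]-e^{-a\gamma}\ge e^{-\lambda(T_0+n/r^2)}-e^{-\lambda_2n/r^2}.
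\]
This is at least $e^{-\lambda_2n/r^2}$ when $n/r^2$ is large. Together with \eqref{split}, it proves \eqref{smalllow}. The proof of Theorem \ref{thm:main} is now complete. $\hfill\Box$

\section{Proofs of Theorem \ref{thm:vertex} and Proposition \ref{pp:sharp}}\label{s:vertex}

Let $N_n$ be the number of vertices in the first $n$ trees, so that $R_n=R[0,N_n-1]$. It is the hitting time of $-n$ by a centred random walk of variance $\sigma^2$ \cite{LG05}. Hence $N_n/n^2$ converges in law to a positive finite variable. Moreover, almost surely for all large $n$,
\begin{equation}\label{Nn}
\frac{n^2}{3\sigma^2\log\log n}\le N_n\le n^2(\log n)^3 .
\end{equation}
The first inequality follows from the Hartman--Wintner law. The second follows from $\PP(N_n>s)\le n\E[1\wedge\#\tree/s]\le Cn/\sqrt s$, applied along dyadic $n$.

Let $\mathscr G_i$ be generated by the offspring numbers of $u_0,\dots,u_{i-1}$ and the positions of $u_0,\dots,u_i$. After a finite stopping time $\tau$, the vertices $u_\tau,u_{\tau+1},\dots$ run through a sequence of Galton--Watson trees. These trees, with their internal steps, are i.i.d.\ and independent of $\mathscr G_\tau$. So are the steps of the spine that have not yet been seen.

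By Proposition \ref{pp:large}, the probability that $r^2$ independent copies of $W$ are all less than $cs^{d-2}$ is at most $e^{-cr^2/s^2}$. So for any $\varepsilon>0$ there is an integer $K$ such that, for all large integers $r$, with probability at least $1-\varepsilon$,
\begin{equation}\label{typical}
\begin{array}{l}
r^2\text{ independent trees have at most }Kr^4\text{ vertices in total,}\\
\text{and one of them has a range of capacity at least }r^{d-2}/K.
\end{array}
\end{equation}

Let $G(x,y)\asymp(1+|x-y|)^{2-d}$ be the Green function of simple random walk. By Lemma \ref{lm:cap}(i), the usual bounds for that walk carry over to $\capa$. That is, for every nonzero measure $\nu$ on $A$,
\begin{equation}\label{usual}
\frac{c|\nu|^2}{\langle\nu,G\nu\rangle}\le\capa A\le\frac{C|\nu|}{\min_AG\nu},
\end{equation}
and $A$ carries a probability measure $\nu$ with $\langle\nu,G\nu\rangle\le C/\capa A$.

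\begin{proof}[Proof of Theorem \ref{thm:vertex}]
Deleting finitely many initial trees shifts $n$ and changes the capacity by bounded amounts. By Kolmogorov's zero-one law, both limits are therefore almost surely constant. We show that they are positive and finite.

\smallskip
{\bf The lower limit.} Apply \eqref{typical}, with $\varepsilon=\frac12$, after each of the times $0,Kr^4,2Kr^4,\dots$. This gives $\PP(\capa R[0,jKr^4]<r^{d-2}/K)\le2^{-j}$. For dyadic $n$, take $j=\lceil2\log\log n\rceil$ and $r=\lfloor(n/(jK))^{1/4}\rfloor$. The Borel--Cantelli lemma and monotonicity give $\kappa_1>0$.

By \eqref{Nn}, $R[0,N]\subset R_n$ for $N=\lfloor n^2/(4\sigma^2\log\log n)\rfloor$ and $n$ large. Since $N/\log\log N\asymp(n/\log\log n)^2$, Theorem \ref{thm:main}(i) gives $\kappa_1<\infty$.

\smallskip
From now on $\E|X|^q<\infty$ with $q>4$. Then $m$ is bounded, so \eqref{exitball} gives
\begin{equation}\label{radius}
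\PP(Z_r\ge1)\le Cr^{-2}.
\end{equation}
Put $\Sigma(T):=\sum_{1\le j\le T}j^{2-d}$. If $T\asymp\log\log n$ and $Tr^4\asymp n$, then $\varphi_d(n)\asymp Tr^{d-2}/\Sigma(T)$.

\smallskip
{\bf The upper limit is positive.} Call a block of $r^2$ consecutive trees good if three conditions hold: it satisfies \eqref{typical}, it stays within distance $Kr$ of its starting point, and the first coordinate of the spine increases by at least $r$ across it. Use the central limit theorem for the third condition, and \eqref{radius} with Kolmogorov's inequality for the second. They show that we can choose $K$ so that, for large $r$, a block is good with probability at least some $p\in(0,1)$.

Suppose that $T$ consecutive blocks are good. Put on the range of each of them a probability measure of energy at most $Cr^{2-d}$. The mutual energy of the $i$-th and $j$-th measures is at most $Cr^{2-d}(1+|i-j|)^{2-d}$. This follows from Cauchy--Schwarz if $|i-j|\le4K$, and from the distance between the supports otherwise. By \eqref{usual}, the union of the blocks has capacity at least $cTr^{d-2}/\Sigma(T)$.

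Take $r_k:=k^k$, $T_k:=\lfloor\log k/\log(1/p)\rfloor$ and $n_k:=\sum_{j\le k}T_jr_j^2$. The trees with indices in $[n_{k-1},n_k)$ form $T_k$ good blocks with probability at least $1/k$, independently for different $k$. So this happens infinitely often. By \eqref{Nn}, $N_{n_{k-1}}=o(r_k^4)$. Hence for such $k$, if large, these blocks lie in $R[0,n]$ with $n=2KT_kr_k^4$. As $T_k\asymp\log\log n$, we get $\kappa_2>0$.

\smallskip
{\bf The upper limit is finite.} Let $T:=\log\log n$ and $r:=(n/T)^{1/4}$. Put $\tau_0:=0$. Let $\tau_{k+1}$ be the first $i>\tau_k$ such that $u_i$ has an ancestor $u_j$ in $\tree^{IGW}$ with $j\ge\tau_k$ and $|V_{u_i}-V_{u_j}|>r$.

With conditional probability at least $1-C\delta$, the first $\lfloor\delta r^2\rfloor$ trees after $\tau_k$ stay within distance $r/4$ of their roots, and the next $\lfloor\delta r^2\rfloor$ spine steps have partial sums of length at most $r/4$. This follows from \eqref{radius} and Kolmogorov's inequality. In that case, all these trees are explored before $\tau_{k+1}$. Taking $\delta$ and then $\alpha>0$ small, we get
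\[
\PP(\tau_{k+1}-\tau_k\ge\alpha r^4\mid\mathscr G_{\tau_k})\ge\tfrac12 .
\]
Comparison with a binomial variable gives $\PP(\tau_M\le n)\le e^{-2T}$ for $M:=\lceil CT\rceil$ and a suitable $C$. So almost surely $\tau_M>n$ for all large dyadic $n$. Since $q>4$, for all large $n$ the steps leading to $u_1,\dots,u_n$ also have length at most $r$.

We claim that every point of $R[0,n]$ is then within distance $3r$ of the set
\[
P:=\{0\}\cup\{V_{u_{\tau_l-1}}:l\ge1,\ \tau_l\le n\},
\]
which has at most $M$ points. Let $\tau_k\le i<\tau_{k+1}$ with $i\le n$. The case $k=0$ is clear. For $k\ge1$, let $u_j$ be the last ancestor of $u_i$ with $j<\tau_k$. Then $|V_{u_i}-V_{u_j}|\le2r$. Choose $l\le k$ with $\tau_{l-1}\le j<\tau_l$. The descendants of $u_j$, including $u_j$, occupy an interval of indices, so $u_{\tau_l-1}$ is one of them. Hence $|V_{u_j}-V_{u_{\tau_l-1}}|\le r$, which proves the claim.

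It follows that $\capa R[0,n]\le CMr^{d-2}$, which suffices for $d=4,5$. For $d=3$, note that $P$ is connected by links of length at most $7r$, because all steps have length at most $r$. So for $x\in R[0,n]$, the $j$-th nearest point of $P$ is within distance $7jr$ of $x$. The upper bound in \eqref{usual}, with the counting measure on $P$, gives $\capa R[0,n]\le CMr/\log M$. In all cases $\capa R[0,n]\le C\varphi_d(n)$ for large dyadic $n$, and $\kappa_2<\infty$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pp:sharp}]
Let $\rho\ge1$ be an integer. Suppose that $\theta$ dominates $p$ times the uniform law on $A_\rho:=\{x\in\Z^3:\rho\le|x|\le2\rho\}$, and that $Np\ge2\rho$. We first show that
\begin{equation}\label{dust}
\PP(\capa R[0,N]<c\rho)\le C/\rho,
\end{equation}
with constants depending only on $\eta$.

Mark the steps independently with probability $p$, in such a way that the marked steps are uniform on $A_\rho$. With probability at least $1-C/\rho$, at least $\rho$ of the steps leading to $u_1,\dots,u_N$ are marked. Condition on the tree, the marks and the unmarked steps. Let $x_1,\dots,x_\rho$ be the endpoints of the first $\rho$ marked steps.

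Given $x_1,\dots,x_{i-1}$, the point $x_i$ is uniform on a translate of $A_\rho$. So $G(x_i,x_j)$ has conditional $L^2$ norm at most $C/\rho$ for $j<i$, and $\sum_{j<i}G(x_i,x_j)$ has conditional $L^2$ norm at most $C$. By Chebyshev's inequality for martingales, $\sum_{i,j}G(x_i,x_j)\le C\rho$ with probability at least $1-C/\rho$. Now \eqref{dust} follows from \eqref{usual}.

For (ii), we can take $p=c\rho^{-q}$ and $\rho=\lfloor c'N^{1/(1+q)}\rfloor$. Apply \eqref{dust} along dyadic $N$, and then \eqref{Nn}. Almost surely, $\capa R_n\ge c(n^2/\log\log n)^{1/(1+q)}$ for all large $n$.

For (i), let $a\ge1$. Put $\theta(x):=a|x|^{-6}/\log\log|x|$ for $|x|\ge x_0$, and share the remaining mass equally among the six neighbours of $0$. This law has the required truncated third moment. For $x_0=x_0(a)$ large, $\Gamma_\theta=s\,\mathrm{Id}$ with $s\le1$. Multiplying $\Gamma_\theta$ by $s$ multiplies $u_D$ and $\Lambda(D)$ by $s$, so $\kappa$ is bounded uniformly in $a$.

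For large $N$ we can take $p=ca\rho^{-3}/\log\log\rho$ and $\rho=\lfloor c'(aN/\log\log N)^{1/4}\rfloor$ in \eqref{dust}. As in (ii), we get almost surely
\[
\liminf_{n\to\infty}\Big(\frac{\log\log n}n\Big)^{1/2}\capa R_n\ge c\,a^{1/4},
\]
where $c$ does not depend on $a$. This exceeds $\kappa$ when $a$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous. Tree-based models for random distribution of mass. \emph{J. Stat. Phys.} 73 (1993), 625--641.

\bibitem{BH1} T.~Bai and Y.~Hu. Capacity of the range of branching random walks in low dimensions. arXiv:2104.11898.

\bibitem{BH2} T.~Bai and Y.~Hu. Convergence in law for the capacity of the range of a critical branching random walk. arXiv:2203.03188.

\bibitem{BW} T.~Bai and Y.~Wan. Capacity of the range of tree-indexed random walk. arXiv:2004.06018.

\bibitem{BLL} H.~J.~Brascamp, E.~H.~Lieb and J.~M.~Luttinger. A general rearrangement inequality for multiple integrals. \emph{J. Funct. Anal.} 17 (1974), 227--237.

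\bibitem{DO} A.~Dembo and I.~Okada. Capacity of the range of random walk: the law of the iterated logarithm. arXiv:2208.02184.

\bibitem{JM} S.~Janson and J.-F.~Marckert. Convergence of discrete snakes. \emph{J. Theoret. Probab.} 18 (2005), 615--645.

\bibitem{Ke} J.~B.~Keller. On solutions of $\Delta u=f(u)$. \emph{Comm. Pure Appl. Math.} 10 (1957), 503--510.

\bibitem{LS} S.~P.~Lalley and Y.~Shao. On the maximal displacement of critical branching random walk. \emph{Probab. Theory Related Fields} 162 (2015), 71--96.

\bibitem{LG95} J.-F.~Le Gall. The Brownian snake and solutions of $\Delta u=u^2$ in a domain. \emph{Probab. Theory Related Fields} 102 (1995), 393--432.

\bibitem{LG99} J.-F.~Le Gall. \emph{Spatial Branching Processes, Random Snakes and Partial Differential Equations}. Birkh\"auser, 1999.

\bibitem{LG05} J.-F.~Le Gall. Random trees and applications. \emph{Probab. Surveys} 2 (2005), 245--311.

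\bibitem{LL} E.~H.~Lieb and M.~Loss. \emph{Analysis}, second edition. American Mathematical Society, 2001.

\bibitem{MV} M.~Marcus and L.~V\'eron. The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case. \emph{Arch. Rational Mech. Anal.} 144 (1998), 201--231.

\bibitem{Os} R.~Osserman. On the inequality $\Delta u\ge f(u)$. \emph{Pacific J. Math.} 7 (1957), 1641--1647.

\bibitem{PS} S.~C.~Port and C.~J.~Stone. \emph{Brownian Motion and Classical Potential Theory}. Academic Press, 1978.

\bibitem{Sp} F.~Spitzer. \emph{Principles of Random Walk}, second edition. Springer, 1976.

\end{thebibliography}

\end{document}
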